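# A short proof of Ganzburg's limit theorem for polynomials with given Newton polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganzburg proved that the normalized sharp Markov–Bernstein–Nikolskii constants for polynomials with Newton polyhedra in $aV$ converge, as $a\to\infty$, to the corresponding constant for entire functions of exponential type $V$. We give a short proof of the full theorem, for all $0<p\le\infty$. Two explicit linear maps pass from polynomials to entire functions and back. Neither increases the $L_p$ quasinorm, and each increases $a$ by a fixed amount. No polynomial approximation is needed, and the proof also gives the rate $O(1/a)$.

## 1. Introduction

Let $Q=[-1,1]^m$. Let $V\subset\mathbb R^m$ be a compact convex body symmetric about all coordinate hyperplanes. Then

$$v\in V,\quad |u_j|\le |v_j|\ \ (1\le j\le m)\quad\Longrightarrow\quad u\in V. \tag{1}$$

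For $z=x+iy\in\mathbb C^m$ put $h(z)=\max_{v\in V}|v\cdot z|$. This is a norm, and $h(y)\le h(z)$. For $a>0$ we use the following spaces.

- $\mathcal P_{aV}$ is the complex span of the monomials $x^\beta$ with $\beta\in aV\cap\mathbb Z_+^m$.
- $B_{aV}$ consists of the entire functions $f$ such that $|f(z)|\le C_{\varepsilon,f}\,e^{(1+\varepsilon)ah(z)}$ for every $\varepsilon>0$.
- $B_a^p=B_{aV}\cap L_p(\mathbb R^m)$, with quasinorm $\|\cdot\|_p$.

Fix $p\in(0,\infty]$, an integer $N\ge0$, and an operator $D_N=\sum_{|\alpha|=N}b_\alpha D^\alpha$ with constant complex coefficients. Write

$$Lf=D_Nf(0),\qquad \gamma=N+m/p,$$

and define the sharp constants

$$A(a)=\sup_{P\in\mathcal P_{aV}\setminus\{0\}}\frac{|LP|}{\|P\|_{L_p(Q)}},\qquad 
E=\sup_{f\in B_1^p\setminus\{0\}}\frac{\|D_Nf\|_\infty}{\|f\|_p}.$$

In the notation of [6], $a^{-\gamma}A(a)=\tilde M_{p,D_N,a,m,V}$ and $E=E_{p,D_N,m,V}$.

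**Theorem 1** (Ganzburg [6, Theorem 1.2]). *The limit $\lim_{a\to\infty}a^{-\gamma}A(a)$ exists and equals $E$. Moreover, there is a nonzero $f_0\in B_1^p$ with $\|D_Nf_0\|_\infty/\|f_0\|_p=E$.*

We prove this together with a quantitative form. Fix an integer $k$ and a number $c>0$ such that

$$k\ge\max\{2,\ 2/p,\ N+1\},\qquad 2kQ\subset cV.$$

**Theorem 2.** *There is a constant $K\ge0$, independent of $a$, such that for all $a\ge c+1$,*

$$E(a-c)^\gamma-K(a-c)^{\gamma-2}\ \le\ A(a)\ \le\ E(a+c)^\gamma+K(a+c)^{\gamma-2}.$$

*If $N\le1$, one can take $K=0$. For every $N$, it follows that $a^{-\gamma}A(a)=E+O(1/a)$.*

### Previous work

For trigonometric polynomials, limit theorems of this kind were proved by Levin and Lubinsky [13], Ganzburg and Tikhonov [8], and Ganzburg [3]. Ganzburg treated algebraic polynomials of one variable in [2] and of given total degree in [4]. See [9] for a survey.

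The only proof of Theorem 1 known to me is that of [6].

- Its lower bound approximates $f\in B_1^p$ and its derivatives, at an exponential rate, by polynomials from $\mathcal P_{aV}$ on expanding cubes. It uses best approximations of exponentials, a covering of $V$ by parallelepipeds obtained from Morse's theorem, a regularization, and a telescoping series controlled by a multivariate Markov inequality.
- Its upper bound uses an interior Nikolskii inequality for polynomials, the coefficient inequality of V. A. Markov and Bernstein, a sine substitution, and compactness.

That proof follows the abstract scheme of [5], which takes approximation and compactness properties as hypotheses. The sequel [7] uses a weighted version of the same proof. The argument gives no rate of convergence.

### What is new

We replace both halves of that proof by one kernel and two formulas. With $\sin t=(\sin t_1,\dots,\sin t_m)$, they are

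$$W(t)=\prod_{j=1}^m\Big(\frac{\sin 2t_j}{2t_j}\Big)^k,$$

$$\text{unfolding:}\quad f(t)=W(t)P(\sin t),\qquad\qquad
\text{folding:}\quad P(x)=\sum_{t:\ \sin t=x}W(t)f(t)\quad (x\in(-1,1)^m).$$

The main point is that the folded function is *exactly* a polynomial with the required Newton polyhedron. Thus no approximation theorem, covering argument, or Markov or Nikolskii inequality for polynomials is needed. Compactness is used only to obtain $f_0$. To my knowledge, this proof is new, and so is Theorem 2 in this generality.

The ingredients have precedents. Periodizing an entire function against the Fejér kernel goes back to Levitan [14], and a multivariate version appears in [3]. Gorbachev and Martyanov [11] used the Fejér kernel to prove two-sided bounds with a shifted degree for univariate trigonometric Nikolskii constants. In [12] they obtained bounds for univariate trigonometric and algebraic Nikolskii constants with Gegenbauer weights. Gorbachev [10] multiplies a power of the Fejér kernel by a power of the cosine to absorb a Jacobi weight, and the factors of $W$ are of this kind. The sine substitution appears in the upper bound of [6].

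## 2. Standard facts on entire functions

Besides basic real and complex analysis, we use two textbook theorems.

**Plancherel–Pólya inequality** [1, Theorem 6.7.1; for $p=\infty$, Theorem 6.2.4]. If $\varphi$ is an entire function of one variable, of exponential type at most $\tau$, and $\varphi\in L_p(\mathbb R)$ with $0<p\le\infty$, then $\|\varphi(\cdot+i)\|_{L_p(\mathbb R)}\le e^{\tau}\|\varphi\|_{L_p(\mathbb R)}$.

**Paley–Wiener theorem** [15, Chapter III, Theorem 4.9]. If $g\in B_{aV}\cap L_2(\mathbb R^m)$, then its Fourier transform $\hat g(\xi)=\int g(t)e^{-i\xi\cdot t}\,dt$ vanishes almost everywhere outside $aV$.

The next estimate is well known. We include its proof for completeness.

**Lemma 3.** *There is $C=C(m,p,V)$ such that $|f(x+iy)|\le Ce^{h(y)}\|f\|_p$ for all $f\in B_1^p$ and $x,y\in\mathbb R^m$.*

*Proof.* Fix $y\ne0$. For real $x$, the function $\zeta\mapsto f(x+\zeta y)$ has exponential type at most $h(y)$. Apply the Plancherel–Pólya inequality to it and integrate over $x\perp y$, or take the supremum if $p=\infty$. This gives

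$$\|f(\cdot+iy)\|_p\le e^{h(y)}\|f\|_p,$$

which also holds for $y=0$ and settles the case $p=\infty$. For $p<\infty$, the function $|f|^p$ is subharmonic. Averaging over the unit ball centered at $x+iy$ gives

$$|f(x+iy)|^p\le C_m\int_{|\eta|\le1}\|f(\cdot+i(y+\eta))\|_p^p\,d\eta\le C^pe^{ph(y)}\|f\|_p^p.\qquad\square$$

The dilation $f\mapsto f(\cdot/a)$ maps $B_a^p$ onto $B_1^p$ and multiplies $\|f\|_p$ by $a^{m/p}$. By Lemma 3 and Cauchy's estimates, every $f\in B_a^p$ is therefore bounded on $\mathbb R^m$ and satisfies

$$|D^\alpha f(0)|\le C_\alpha\, a^{|\alpha|+m/p}\|f\|_p, \tag{2}$$

with $C_\alpha$ independent of $f$ and $a$. Since $B_1^p$ is invariant under real translations, $\|D_Nf\|_\infty$ may be replaced by $|Lf|$ in the definition of $E$. Hence $E<\infty$, and by dilation

$$\sup_{f\in B_a^p\setminus\{0\}}\frac{|Lf|}{\|f\|_p}=Ea^\gamma. \tag{3}$$

## 3. Unfolding and folding

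Let $I=[-\pi/2,\pi/2]^m$. The map $t\mapsto\sin t$ is a bijection of $I$ onto $Q$, with Jacobian $J(t)=\prod_j\cos t_j\in[0,1]$. For $l\in\mathbb Z^m$ define the isometry

$$\sigma_lt=\big(\pi l_j+(-1)^{l_j}t_j\big)_{j=1}^m .$$

Then $\sin\sigma_lt=\sin t$, and the cubes $\sigma_lI$ tile $\mathbb R^m$.

We need three properties of $W$. First, $\frac{\sin2\zeta}{2\zeta}=\frac12\int_{-1}^1e^{2is\zeta}\,ds$ and $2kQ\subset cV$, so

$$|W(x+iy)|\le e^{2k\sum_j|y_j|}\le e^{ch(y)}. \tag{4}$$

Second, let $q=1$ or $q=p<\infty$, so that $kq\ge2$. From $|\sin u|\le|u|$ and the identity $\sum_{n\in\mathbb Z}(s+\pi n)^{-2}=\sin^{-2}s$ we get

$$\sum_{l}|W(\sigma_lt)|^q\le\prod_{j=1}^m\sum_{n\in\mathbb Z}\frac{\sin^22t_j}{4(t_j+\pi n)^2}=\prod_{j=1}^m\cos^2t_j\le J(t)\le1,\qquad t\in I. \tag{5}$$

Third, if $l_j\ne0$ and $t\in I$, then the $j$th factor of $W(\sigma_lt)$ has modulus at most $|t_j/l_j|^k$. The moduli of each remaining factor sum to at most $1$ over its own index, as in (5). Since $k\ge\max\{2,N+1\}$,

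$$\sum_{l\ne0}|W(\sigma_lt)|\le\sum_{j=1}^m\sum_{n\neq0}\Big|\frac{t_j}{n}\Big|^k=O(|t|^{N+1}),\qquad t\to0. \tag{6}$$

**Lemma 4 (unfolding).** *If $P\in\mathcal P_{aV}$, then $f(t)=W(t)P(\sin t)$ belongs to $B^p_{a+c}$, and $\|f\|_p\le\|P\|_{L_p(Q)}$.*

*Proof.* For $\beta\in aV\cap\mathbb Z_+^m$, property (1) gives

$$|(\sin z)^\beta|\le e^{\sum_j\beta_j|y_j|}\le e^{ah(y)}.$$

Together with (4), this shows that $f\in B_{(a+c)V}$. For $p=\infty$, the norm bound holds because $|W|\le1$ on $\mathbb R^m$. For $p<\infty$, the tiling and (5) give

$$\|f\|_p^p=\int_I|P(\sin t)|^p\sum_l|W(\sigma_lt)|^p\,dt\le\int_I|P(\sin t)|^pJ(t)\,dt=\|P\|^p_{L_p(Q)}.\qquad\square$$

**Lemma 5 (folding).** *If $f\in B_a^p$, then there is $P\in\mathcal P_{(a+c)V}$ such that*

$$P(\sin t)=\sum_{l\in\mathbb Z^m}W(\sigma_lt)f(\sigma_lt),\qquad t\in I. \tag{7}$$

*It satisfies $\|P\|_{L_p(Q)}\le\|f\|_p$, and $P(\sin t)=W(t)f(t)+O(|t|^{N+1})$ as $t\to0$.*

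*Proof.* By (4), $g=Wf$ belongs to $B_{(a+c)V}$. Since $f$ is bounded and $k\ge2$, we have $g(t)=O\big(\prod_j(1+t_j^2)^{-1}\big)$ on $\mathbb R^m$. Thus $\hat g$ is continuous, and by the Paley–Wiener theorem it vanishes everywhere outside $(a+c)V$.

The periodization $G(t)=\sum_{n\in\mathbb Z^m}g(t+2\pi n)$ converges absolutely and locally uniformly, and its Fourier coefficients are $(2\pi)^{-m}\hat g(\nu)$. So $G$ is a linear combination of the exponentials $e^{i\nu\cdot t}$ with $\nu\in(a+c)V\cap\mathbb Z^m$.

Grouping the indices $l$ by parity, we see that the right side of (7) equals $\sum_{l\in\{0,1\}^m}G(\sigma_lt)$. For each of these exponentials,

$$\sum_{l\in\{0,1\}^m}e^{i\nu\cdot\sigma_lt}=\prod_{j=1}^m\big(e^{i\nu_jt_j}+e^{i\nu_j(\pi-t_j)}\big)=\prod_{j=1}^m2i^{\nu_j}\,T_{|\nu_j|}(\sin t_j).$$

Here $T_n$ is the Chebyshev polynomial of degree $n$, and we used $T_n(\cos\theta)=\cos n\theta$ with $\theta=t_j-\pi/2$. By (1), the polynomial $\prod_jT_{|\nu_j|}(x_j)$ lies in $\mathcal P_{(a+c)V}$. This proves that $P$ exists.

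By (7), and by (5) with $q=1$,

$$|P(\sin t)|\le\sup_l|f(\sigma_lt)|,\qquad t\in I.$$

This gives the norm bound for $p=\infty$. For every $0<p<\infty$ it gives

$$\|P\|_{L_p(Q)}^p=\int_I|P(\sin t)|^pJ(t)\,dt\le\int_I\sum_l|f(\sigma_lt)|^p\,dt=\|f\|_p^p.$$

The last assertion follows from (6), (7), and the boundedness of $f$. $\square$

It remains to check that both maps nearly preserve $L$.

**Lemma 6.** *Let $a\ge1$ and $f\in B_a^p$. Let $P$ be a polynomial such that, for one choice of sign,*

$$P(\sin t)=W(t)^{\pm1}f(t)+O(|t|^{N+1}),\qquad t\to0.$$

*Then $|LP-Lf|\le Ka^{\gamma-2}\|f\|_p$, where $K$ is independent of $a$, $f$ and $P$. If $N\le1$, one can take $K=0$.*

*Proof.* Substitute $t=\arcsin x$, coordinatewise, and expand $f$ by Taylor's formula:

$$P(x)-f(x)=\sum_{|\alpha|\le N}\frac{D^\alpha f(0)}{\alpha!}\,r_\alpha(x)+O(|x|^{N+1}),$$

where

$$r_\alpha(x)=W(\arcsin x)^{\pm1}(\arcsin x)^\alpha-x^\alpha .$$

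The functions $r_\alpha$ are smooth near $0$ and do not depend on $a$, $f$ or $P$. Since $W(t)=1+O(|t|^2)$ and $\arcsin x=x+O(|x|^3)$, we have $r_\alpha(x)=O(|x|^{|\alpha|+2})$. The functional $L$ annihilates every smooth function that is $O(|x|^{N+1})$. Hence

$$LP-Lf=\sum_{|\alpha|\le N-2}\frac{Lr_\alpha}{\alpha!}\,D^\alpha f(0).$$

The sum is empty if $N\le1$. Otherwise apply (2). $\square$

## 4. Proof of Theorems 1 and 2

Let $a\ge c+1$.

**Upper bound.** Given $P\in\mathcal P_{aV}$, let $f\in B_{a+c}^p$ be its unfolding. By (3), Lemma 6 with exponent $-1$, and Lemma 4,

$$|LP|\le|Lf|+|LP-Lf|\le\big(E(a+c)^\gamma+K(a+c)^{\gamma-2}\big)\|P\|_{L_p(Q)}.$$

**Lower bound.** Given $f\in B^p_{a-c}$, let $P\in\mathcal P_{aV}$ be its folding. By Lemma 5, and by Lemma 6 with exponent $+1$,

$$|Lf|\le|LP|+|LP-Lf|\le\big(A(a)+K(a-c)^{\gamma-2}\big)\|f\|_p.$$

By (3), it follows that $E(a-c)^\gamma\le A(a)+K(a-c)^{\gamma-2}$.

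These two bounds prove Theorem 2. Dividing by $a^\gamma$ gives the limit in Theorem 1.

**The extremal function.** If $E=0$, any nonzero element of $B_1^p$ will do, for example $W(\cdot/c)$. Otherwise, use (3) to choose $f_n\in B_1^p$ with $\|f_n\|_p=1$ and $|Lf_n|\to E$. By Lemma 3 and Montel's theorem, a subsequence converges locally uniformly on $\mathbb C^m$ to an entire function $f_0$ with $|f_0(x+iy)|\le Ce^{h(y)}$. In particular, $f_0\in B_V$.

The derivatives converge too, so $|Lf_0|=E$ and $f_0\ne0$. Also $\|f_0\|_p\le1$, by Fatou's lemma if $p<\infty$ and by pointwise convergence if $p=\infty$. Therefore

$$E\le\frac{|Lf_0|}{\|f_0\|_p}\le\frac{\|D_Nf_0\|_\infty}{\|f_0\|_p}\le E.$$

This completes the proof of Theorem 1. $\square$

**Remark.** The rate $O(1/a)$ cannot be improved to $o(1/a)$ in general. Take $V=Q$, with $\gamma>0$ and $E>0$ (for example, $D_0$ the identity and $p<\infty$). Then $A(n+\frac12)=A(n)$ for every positive integer $n$. An error of $o(1/a)$ would force $E\big((n+\frac12)^\gamma-n^\gamma\big)=o(n^{\gamma-1})$, which is false.

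## References

1. R. P. Boas, *Entire Functions*, Academic Press, New York, 1954.
2. M. I. Ganzburg, Sharp constants in V. A. Markov–Bernstein type inequalities of different metrics, *J. Approx. Theory* **215** (2017), 92–105.
3. M. I. Ganzburg, Sharp constants of approximation theory. I. Multivariate Bernstein–Nikolskii type inequalities, *J. Fourier Anal. Appl.* **26** (2020), article 11; arXiv:1901.04400.
4. M. I. Ganzburg, Sharp constants of approximation theory. III. Certain polynomial inequalities of different metrics on convex sets, *J. Approx. Theory* **252** (2020), 105351; arXiv:1902.10215.
5. M. I. Ganzburg, Sharp constants of approximation theory. IV. Asymptotic relations in general settings, arXiv:2002.10512.
6. M. I. Ganzburg, Sharp constants of approximation theory. V. An asymptotic equality related to polynomials with given Newton polyhedra, arXiv:2007.08439.
7. M. I. Ganzburg, Sharp constants of approximation theory. VI. Weighted polynomial inequalities of different metrics on the multidimensional cube and ball, arXiv:2103.09368.
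8. M. I. Ganzburg and S. Yu. Tikhonov, On sharp constants in Bernstein–Nikolskii inequalities, *Constr. Approx.* **45** (2017), 449–466.
9. D. V. Gorbachev, Sharp Bernstein–Nikolskii inequalities for polynomials and entire functions of exponential type, *Chebyshevskii Sb.* **22** (2021), no. 5, 58–110; English version, arXiv:2609.32072.
10. D. V. Gorbachev, A Bernstein–Ganzburg limit theorem for best weighted approximation, arXiv:2607.02669.
11. D. V. Gorbachev and I. A. Martyanov, On interrelation of Nikolskii constants for trigonometric polynomials and entire functions of exponential type, *Chebyshevskii Sb.* **19** (2018), no. 2, 80–89.
12. D. V. Gorbachev and I. A. Martyanov, Bounds of the Nikol'skii polynomial constants in $L^p$ with Gegenbauer weight, *Trudy Inst. Mat. Mekh. UrO RAN* **26** (2020), no. 4, 126–137.
13. E. Levin and D. Lubinsky, $L_p$ Christoffel functions, $L_p$ universality, and Paley–Wiener spaces, *J. Anal. Math.* **125** (2015), 243–283.
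14. B. M. Levitan, Über eine Verallgemeinerung der Ungleichungen von S. Bernstein und H. Bohr, *Dokl. Akad. Nauk SSSR* **15** (1937), 169–172.
15. E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, Princeton, 1971.
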